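# Why the loss of the Fermi surface under singular interactions does not depend on bosonization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a repulsion diverging as $|q|^{-\eta}$ forces the one-particle density matrix of every ground state to decay at least as fast as $\exp(-c\,r^{\eta/2-d+1})$. The proof covers $2<\eta<4$ in $d=2$, $4<\eta<5$ in $d=3$, and $2<\eta<3$ in $d=1$. It treats the full continuum Hamiltonian at arbitrary density and coupling, uniformly in the volume. The momentum distribution is therefore infinitely differentiable everywhere, and in $d=1$ it is entire.

---

Bares and Wen [1] found that a density-density interaction $f_q\propto|q|^{-\eta}$ is incompatible with a Fermi liquid once $\eta$ reaches $2(d-1)$. Kopietz [2] examined larger $\eta$ by higher-dimensional bosonization. He obtained an equal-time Green's function damped by $\exp(-\beta r^\alpha)$, where

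$$\alpha=\eta/2-d+1, \tag{1}$$

and concluded that the momentum distribution $n_k$ is analytic near the free Fermi surface. Singular interactions were studied further by the same method in Refs. [3–5]. These calculations start from a Fermi surface, keep only forward scattering, and linearize the dispersion or expand in its curvature. Their consistency is thus in question when the surface disappears, as Ref. [2] points out.

Recent rigorous work on $n_k$, such as Ref. [6], concerns trial states and less singular interactions. For bosons, the absence of a condensate has been discussed through an uncertainty relation [7,8], but Halperin [9] noted that he knew no rigorous proof for such forces in the plane.

Here we derive the bosonization exponent (1), as an upper bound on correlations, from the variational principle alone. No Fermi surface, small parameter, or assumption about the phase of the system enters.

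We consider $N$ fermions, with or without spin, in a periodic box of side $L$ at density $\rho=N/L^d$. The proof applies equally to bosons. In units $\hbar^2/2m=1$,

$$H=-\sum_j\Delta_j+U,\qquad U=\frac12\sum_{j,k}V(x_j-x_k),\qquad V(x)=L^{-d}\sum_{q\ne0}f_qe^{iq\cdot x}. \tag{2}$$

The function $f_q\ge0$ is even and smooth for $q\neq0$. For all multi-indices $m$ and some $c,q_0>0$ it satisfies

$$|\partial^mf_q|\le C_m|q|^{-\eta-|m|},\qquad f_q\ge c|q|^{-\eta}\quad\text{for }|q|\le q_0. \tag{3}$$

This includes the pure power and the interaction $f_0(q_c/|q|)^\eta e^{-|q|/q_c}$ of Ref. [2]. We assume

$$\max\{2,\,2(d-1)\}<\eta<d+2, \tag{4}$$

and put $\gamma=\eta-d\in(0,2)$. The pure power corresponds to the pair potential $-|x|^\gamma$.

Let $\Psi$ be any normalized ground state, with energy $E_0$. Write $Y$ for the coordinates of all particles but the first, and suppress spin sums. The one-particle density matrix is

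$$G(y)=L^{-d}\sum_kn_ke^{ik\cdot y}=\rho\int dx\,dY\,\overline{\Psi(x,Y)}\,\Psi(x+y,Y). \tag{5}$$

Our main result is the following. *Under conditions (3) and (4), there are constants $C,c>0$ such that*

$$|G(y)|\le C\,e^{-c|y|^\alpha}, \tag{6}$$

*where $|y|$ is the distance on the torus. The constants depend only on $d$, $\eta$, $f$, and a compact subinterval of $(0,\infty)$ containing $\rho$.*

The function $n(k)=\int_{[-L/2,L/2]^d}e^{-ik\cdot y}G(y)\,dy$ interpolates $n_k$. Differentiating under the integral gives

$$|\partial^mn(k)|\le C^{|m|+1}\,(|m|!)^{1/\alpha}\qquad\text{for all }k\text{ and }m. \tag{7}$$

By the Arzelà–Ascoli theorem, thermodynamic limits of $n$ exist along subsequences, and all of them obey Eq. (7).

The mechanism is the rigidity of the smoothed charge. On scale $R$, a fixed fraction of one particle costs an energy $R^\gamma$, while the corresponding collective coordinate has inverse mass $R^{d-2}$. The tunneling action is thus $(R^{\gamma}/R^{d-2})^{1/2}=R^\alpha$. The difficulty is to prove that this barrier exists in the true ground state, whose local kinetic energy and stress are unknown. We do so by descending from the scale $L$.

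Several ideas are borrowed. Exponential weights go back to Agmon [10], and their use against charged correlations to Refs. [11,12]. Testing a ground state by moving one charge is the argument of Efros and Shklovskii [13]; see also the averaging method of Thoma [14]. Transport of the particles and induction over scales are familiar from classical Coulomb and Riesz gases [15–17].

Let us fix the notation. Given a configuration $X=(x_1,\dots,x_N)$, let $\mu$ be the periodic extension of $\sum_j\delta_{x_j}$ to $\mathbb R^d$. Put $\nu=\mu-\rho$ and $\Phi(x)=\sum_jV(x-x_j)$. Integrals against $\mu$ and $\nu$ run over $\mathbb R^d$. A tilde denotes periodization, so that $\mu(g)=\sum_j\tilde g(x_j)$.

Probabilities $P$ and averages $\langle\cdot\rangle$ refer to $|\Psi|^2$. We write $[x]=1+|x|$. The scales $s,r,\ell,R$ are integer powers of two. A function has *bandwidth* $p$ if its Fourier transform is supported in $|q|\le p$.

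Choose $\hat\varphi$ smooth, radial and nonincreasing, equal to one for $|q|\le\frac12$ and zero for $|q|\ge1$. Put $\hat\psi(q)=\hat\varphi(q)-\hat\varphi(2q)$, so that $\psi(0)>0$. With $\varphi_s=s^{-d}\varphi(\cdot/s)$, define $\nu_s=\varphi_s*\nu$ and $\Phi_s=\varphi_s*\Phi$. The smoothed charge is

$$A_s(z)=\int\psi\Big(\frac{x-z}{s}\Big)\,d\mu(x)=s^d(\nu_s-\nu_{2s})(z). \tag{8}$$

It vanishes identically for $s\ge L$. We shall deduce Eq. (6) from the following statement. *For each $0<\Lambda\le1$ there are $\kappa,s_0>0$, independent of $L$, such that*

$$p_s(\Lambda)\equiv\sup_zP\big(|A_s(z)|>\Lambda\big)\le e^{-\kappa s^\alpha}\qquad\text{for }s\ge s_0. \tag{9}$$

We need a few elementary tools. The kernels $J_s$ with $\hat J_s=f_q\hat\psi(sq)$ satisfy, for all $i$ and $m$,

$$|\nabla^iJ_s(x)|\le C_{i,m}\,s^{\gamma-i}[x/s]^{-m}. \tag{10}$$

We have $V=\sum_{s<L}\tilde J_s$ and $\Phi_s=\sum_{s'\ge s}J_{s'}*\nu$. Since $0<\gamma<2$, summation gives

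$$0\le V(0)-V(h)\le C|h|^\gamma,\qquad\sum_{s\ge\ell}|\nabla^2\tilde J_s|\le C\ell^{\gamma-2}. \tag{11}$$

Moreover,

$$\nu(g)=\int g\,\nu_s\qquad\text{if }g\text{ has bandwidth }1/(2s). \tag{12}$$

Let $b$ be an even Schwartz probability density of bandwidth $\frac18$ with $\hat b\ge0$, and put $b_\ell=\ell^{-d}b(\cdot/\ell)$. The function $\chi_0=b*[\cdot]^{-20}$ is comparable to $[x]^{-20}$ and satisfies $|\nabla^i\chi_0|\le C_i\chi_0$. Set $\chi=\chi_0(\cdot/R)$ and $w=\chi^2$.

Suppose that $s\le R$, that a kernel $\mathsf k(x,y)$ has bandwidth $2/s$ in each variable, and that $|\mathsf k|\le w(x)s^{-d}[(x-y)/s]^{-30}$. Then Eq. (12) and Schur's test give

$$\Big|\iint\mathsf k\,d\nu\,d\nu\Big|\le C\int w\,\nu_{s/4}^2. \tag{13}$$

Finally, for any real Lipschitz function $B$ of the positions, symmetric or not, the Schrödinger equation gives

$$\int|\nabla(B\Psi)|^2+(U-E_0)B^2|\Psi|^2=\langle|\nabla B|^2\rangle. \tag{14}$$

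We now describe the configurations used at one stage of the induction. Let $K$ be a large power of two, let $R\le2KL$, and put $\ell=R/K$. Below, $R$ is large depending on $K$. Constants $C,c$ do not depend on $K$, while $C_K$ may. The symbol $o(1)$ refers to $R\to\infty$ at fixed $K$, uniformly in $L$. Note that $\tilde w\le C_K$.

Put $\Lambda_s=1$ for $s\ge R$ and $\Lambda_s=K^\eta$ for $\ell\le s<R$. Define

$$M=\max\big\{|A_s(sn)|/\Lambda_s:\ s\ge\ell,\ n\in\mathbb Z^d,\ |n|\le s\big\},\qquad\mathcal G=\{M\le2\}. \tag{15}$$

Let $N(z,t)$ be the $\mu$-mass of the ball with center $z$ and radius $t$. We claim that on $\mathcal G$, for any $K\ge1$,

$$N(0,t)\le Ct^d\qquad(t\ge\ell/2), \tag{16}$$

$$|\nu_s(x)|\le C\Lambda_ss^{-d}[x/s]^{2d},\qquad|\nabla^2\Phi_s(x)|\le C\Lambda_ss^{\gamma-2}[x/s]^{2d}\qquad(s\ge\ell). \tag{17}$$

To prove this, let $D=\sup_{t\ge\ell}t^{-d}N(0,t)$, which is finite by periodicity. For $|n|>s$ we have $|A_s(sn)|\le CDs^d[n]^d\le CD[n]^{2d}$. Because $A_s$ has bandwidth $1/s$, the sampling formula $A_s(x)=\sum_nA_s(sn)\varphi_{1/2}(x/s-n)$ holds. Hence

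$$|A_s(x)|\le C(\Lambda_s+D)[x/s]^{2d}.$$

Also $J_s*\nu=s^{-d}J_s'*A_s$, where $J_s'$ is defined like $J_s$ with an annular cutoff equal to one on the support of $\hat\psi$. Summing over scales, and using $\gamma<2$, gives Eq. (17) with $\Lambda_s+D$ in place of $\Lambda_s$. By Eq. (12),

$$N(0,s)\le C\mu\big(\chi_0(\cdot/s)\big)\le Cs^d+C(K^\eta+D).$$

Thus $D\le C+C\ell^{-d}(K^\eta+D)$, and $D\le C$ for large $R$. This proves both claims. In particular $\mu(w[\cdot/R]^m)\le CR^d$ for $m\le30$.

The first step concerns the local potential energy

$$W=\sum_{s\le\ell}s^\eta\int w\,\nu_s^2,$$

which is finite because $\eta>d$. *For large $K$, every configuration in $\mathcal G$ satisfies*

$$\int w\,(\Phi-b_\ell*\Phi)\,d\mu\ \ge\ c\,W-\big(CK^{-2}+o(1)\big)R^\eta. \tag{18}$$

Insert $\mu=\rho+\nu$. In the term with $\rho$ we may replace $\Phi$ by $\Phi_R$, since $w$ has bandwidth $1/(4R)$. By Eq. (17) this term is at most $C\ell^2R^{\eta-2}=CK^{-2}R^\eta$ in magnitude. In the term with $\nu$ we write

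$$\Phi-b_\ell*\Phi=(\Phi-\Phi_{4\ell})+(\Phi_{4\ell}-b_\ell*\Phi_{4\ell}).$$

The second bracket, multiplied by $w$, has bandwidth $1/(2\ell)$. By Eqs. (12) and (17) its contribution is at most $C_KR^\gamma$ in magnitude.

The first bracket contributes $\sum_{s\le2\ell}\iint w(x)J_s(x-y)\,d\nu\,d\nu$. By symmetry, $w(x)$ can be replaced by $\chi(x)\chi(y)+\frac12(\chi(x)-\chi(y))^2$. Applying Eq. (13) to the squared difference, we find that this contribution is at least

$$\mathcal Q-CK^{-2}W,\qquad\mathcal Q=\int\frac{dq}{(2\pi)^d}\,f_q\big(1-\hat\varphi(4\ell q)\big)|\widehat{\chi\nu}(q)|^2. \tag{19}$$

It remains to bound $W$ by $\mathcal Q$. By Eq. (12) and Young's inequality,

$$\|\chi\nu_s-\varphi_s*(\chi\nu)\|_2\le C(s/R)\|\chi\nu_{s/4}\|_2.$$

Square this, multiply by $s^\eta$, and sum over $s\le\ell$. The error $CK^{-2}W$ can be absorbed, and we obtain

$$W\le C\int dq\,\min\{\ell,|q|^{-1}\}^\eta\,|\widehat{\chi\nu}(q)|^2. \tag{20}$$

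For $|q|\le1/(4\ell)$ we may replace $\nu$ by $\nu_\ell$, so this region contributes at most $C_KR^\gamma$. The region $1/(4\ell)\le|q|\le q_0$ contributes at most $C\mathcal Q$, by Eq. (3).

For $|q|>q_0$ we use Wiener's positivity argument. Since $b$ and $\chi\mu$ are nonnegative, the integral $\int\hat b((q-p)/q_0)|\widehat{\chi\mu}(q)|^2dq$ is largest at $p=0$. Covering $|q|>q_0$ by small balls and using $\eta>d$, we bound this region by

$$C\int_{|q|\le q_0}|\widehat{\chi\mu}|^2\le CR^d+C\int_{|q|\le q_0}|\widehat{\chi\nu}|^2.$$

The last integral is controlled by the two preceding regions. Thus $W\le C\mathcal Q+o(R^\eta)$, and Eq. (18) follows from Eq. (19) for large $K$.

The second step bounds the local energy in a localized state. Let $F$ be a real symmetric Lipschitz function vanishing outside $\mathcal G$, and put

$$\mathcal E=\langle|\nabla F|^2\rangle,\qquad T=\sum_j\int\tilde w(x_j)\,|\nabla_j(F\Psi)|^2.$$

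*Then*

$$T+\langle F^2W\rangle\le CR^d\mathcal E+\big(CK^{-\gamma}+o(1)\big)R^\eta\langle F^2\rangle. \tag{21}$$

We test the ground state by removing a particle at $x$ and inserting a new one near $z=x+h$. Represent $x$ by its image nearest to the origin. Let $\delta(z)$ be the distance from $z$ to the nearest particle of $Y$. Define

$$a=R^{-\eta/2}[x/R]^{-1},\qquad\varrho_0=R^{(2-\eta)/4},\qquad\varrho=\min\{\varrho_0,\delta(z)\},$$

$$e=\theta\big(\min\{\delta(x+h),\delta(x-h)\}/a\big),\qquad B=F\,\tilde w(x)^{1/2}e.$$

Here $\theta$ is zero on $[0,1]$, one on $[2,\infty)$, and linear in between. Let $g(y)=\varrho^{-d/2}g_0((y-z)/\varrho)$, where $g_0$ is real, smooth, radial, normalized, and supported in the ball of radius $\frac12$.

For fixed $h$, $x$, and spin of the first particle, consider

$$\Theta(y,Y)=g(y)\,B(x,Y)\,\Psi(x,Y).$$

On its support, the new particle is strictly closer to $z$ than any other. The $N$ terms in its antisymmetrization therefore have disjoint supports. Consequently $\Theta$ has energy at least $E_0\|\Theta\|^2$, without exchange corrections.

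The packet adds kinetic energy at most $C\varrho^{-2}$, including its dependence on $Y$. Cross terms vanish because $\int g^2dy=1$. Integrating over $x$, summing over spin, and subtracting Eq. (14), we get

$$\int|\nabla_x(B\Psi)|^2\le\big\langle|\nabla B|^2+B^2(C\varrho^{-2}+U_g-U)\big\rangle,\qquad U_g=\int g(y)^2U(y,Y)\,dy.$$

The product rule then gives

$$\tfrac12\int\tilde we^2|\nabla_x(F\Psi)|^2\le2\langle\tilde w|\nabla F|^2\rangle+\Big\langle F^2\tilde w\Big\{C\big(R^{-2}+|\nabla e|^2+e^2\varrho^{-2}\big)+e^2(U_g-U)\Big\}\Big\rangle. \tag{22}$$

We average over $h$ with density $b_\ell$, and denote this average by $\mathbb E$. For any $\mathsf k\ge0$ and fixed $m$, Eq. (16) implies

$$\mathbb E\,[h/R]^m\!\int\mathsf k(x\pm h-y)\,d\mu(y)\le C_K[x/R]^d\int\mathsf k(\xi)[\xi/R]^d\,d\xi. \tag{23}$$

Taking for $\mathsf k$ the indicator of the ball of radius $2a$ gives

$$\mathbb E\,[h/R]^m(1-e^2)\le C_KR^{-d\eta/2}. \tag{24}$$

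In particular $\mathbb Ee^2\ge\frac12$. On the support of $\nabla e$ we have $|\nabla e|\le C/a$, so Eq. (23) also gives

$$\mathbb E\big(|\nabla e|^2+e^2\varrho^{-2}\big)\le\varrho_0^{-2}+C_K[x/R]^d\Big(a^{d-2}+\int_{a<|\xi|<1}\frac{d\xi}{|\xi|^2}\Big)=o(R^\gamma)[x/R]^{2d}. \tag{25}$$

Here $\varrho_0^{-2}=R^{\gamma-\alpha}$. The bracket is at most logarithmic for $d\ge2$. For $d=1$ it is of order $1/a$, and $\eta/2<\gamma$.

Next we remove the width of the packet. As $g$ is radial, $|U_g-U(z,Y)|$ is at most $C\varrho_0^2$ times the largest Hessian of $U(\cdot,Y)$ on the support of $g$. The scales $s\ge\ell$ contribute at most $C_KR^{\gamma-2}[z/R]^{2d}$ to this Hessian, by Eqs. (11) and (17). For the other scales, Eq. (10) gives

$$\sum_{s<\ell}|\nabla^2J_s(\xi)|\le C|\xi|^{\gamma-2}[\xi/\ell]^{-10}.$$

Each particle of $Y$ is at least half as far from the packet as from $z$. Since $\gamma-2>-d$, Eq. (23) yields

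$$\mathbb E\,e^2|U_g-U(z,Y)|\le C_K\varrho_0^2R^{\eta-2}[x/R]^{2d}=C_KR^{\gamma-\alpha}[x/R]^{2d}. \tag{26}$$

For the jump itself we have exactly

$$U(z,Y)-U(x,Y)=\Phi(x+h)-\Phi(x)+V(0)-V(h).$$

Both $e$ and $b_\ell$ are even in $h$, so only the second difference of $\Phi$ survives the average. By Eqs. (10), (16) and (17),

$$|\Phi(x+h)+\Phi(x-h)-2\Phi(x)|\le C_KR^\eta[x/R]^{2d}[h/R]^{2d+2}.$$

Equation (24) lets us replace $e^2$ by one, with an error $o(R^\gamma)[x/R]^{2d}$, because $d\eta/2>d$. Together with Eq. (11), this shows that

$$\mathbb E\,e^2\big(U(z,Y)-U\big)\le(b_\ell*\Phi-\Phi)(x)+C\ell^\gamma+o(R^\gamma)[x/R]^{2d}. \tag{27}$$

Insert Eqs. (25)–(27) into Eq. (22) and sum over the particles. The result is

$$\tfrac14T+\Big\langle F^2\!\int w(\Phi-b_\ell*\Phi)\,d\mu\Big\rangle\le CR^d\mathcal E+\big(CK^{-\gamma}+o(1)\big)R^\eta\langle F^2\rangle.$$

With Eq. (18), this proves Eq. (21).

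The third step establishes the barrier. Fix $0<\Lambda\le1$. For $\ell/2\le r\le R/2$ with $r<L$, put $\lambda_r=\frac12\Lambda(R/2r)^\eta$. *One can choose $K$, depending on $\Lambda$, such that for all large $R$ and either sign,*

$$R^\gamma\langle F^2\rangle\le C_K\,\mathcal E\qquad\text{whenever }F\text{ vanishes outside }\mathcal G\cap\{\pm A_r(0)\ge\lambda_r\}. \tag{28}$$

A jump moves a whole charge. To screen a fraction of a charge, we displace many particles slightly. Define a real vector field $u$ and a scalar $\sigma$ by

$$\hat u(q)=\frac{iq\,r^\eta\hat\psi(rq)}{\rho|q|^2f_q},\qquad\sigma=\frac{w}{\rho\int w}.$$

Then

$$\int u=0,\qquad|\nabla^iu|\le C_{i,m}r^{1-d-i}[x/r]^{-m},\qquad\rho\int u\cdot\nabla\Phi=r^\gamma A_r(0).$$

The uniform part of $\nabla\Phi$ is not controlled by Eq. (17), so the displacement must conserve the dipole moment exactly. We therefore use the configuration-dependent field

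$$v=\mu(\sigma)\,u-\sigma\,\mu(u),\qquad\mu(v)=0.$$

On $\mathcal G$ we have $\mu(\sigma)=1+O(R^{-d})$ and $|\mu(u)|\le Cr$. Hence $|\nabla^iv|\le Cr^{1-d-i}w$ for $i\le2$. Let $\Xi_j=\tilde v(x_j)$ and $\tau(X)=X+t\,\Xi(X)$, where $|t|$ is small depending on $K$.

The matrix $\Xi'$ of first derivatives has blocks

$$\nabla_k\Xi_j=\delta_{jk}\nabla\tilde v(x_j)+\tilde u(x_j)\nabla\tilde\sigma(x_k)-\tilde\sigma(x_j)\nabla\tilde u(x_k). \tag{29}$$

Let $\mathsf w$ be the diagonal matrix with entries $\tilde w(x_j)$. Then

$$\|\mathsf w^{-1/2}\Xi'\mathsf w^{-1/2}\|\le Cr^{-d}.$$

The diagonal part obeys this bound directly. By Cauchy–Schwarz and Eq. (16), the other two parts have norms at most

$$\big\{\mu(|u|^2/w)\,\mu(|\nabla\sigma|^2/w)\big\}^{1/2}\le Cr^{1-d/2}R^{-1-d/2},\qquad\big\{\mu(\sigma^2/w)\,\mu(|\nabla u|^2/w)\big\}^{1/2}\le C(rR)^{-d/2}.$$

These bounds use only Eq. (16), which persists when every particle moves by at most one. For small $t$, all displacements are below $\frac14$ and $\|t\Xi'\|\le\frac12$ on this larger set. Two configurations near $\mathcal G$ with the same image are joined by a segment in that set, so they coincide. Thus $\tau$ is a diffeomorphism near $\mathcal G$. It commutes with permutations.

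Let $\mathcal J=\det(1+t\Xi')$. Differentiate Eq. (29) with respect to $x_l$, and use

$$\sum_j|\nabla^i\tilde u(x_j)|\le C_KR^{1-i},\qquad\sum_j|\nabla^i\tilde\sigma(x_j)|\le CR^{-i}.$$

The absolute values of the resulting matrix elements sum to at most $C_KR^{-d-1}\tilde w(x_l)$. This sum bounds the trace norm, so

$$|\nabla_l\ln\mathcal J|\le C_K|t|R^{-d-1}\tilde w(x_l).$$

Our trial state is $\Upsilon(\tau X)=\mathcal J^{-1/2}F\Psi(X)$, extended by zero. It has the same norm and symmetry as $F\Psi$. Its kinetic energy is

$$\int\Big|(1+t\Xi'^{\mathsf T})^{-1}\Big(\nabla(F\Psi)-\tfrac12F\Psi\,\nabla\ln\mathcal J\Big)\Big|^2\le\int|\nabla(F\Psi)|^2+C|t|r^{-d}T+C_K|t|\langle F^2\rangle. \tag{30}$$

The inequality follows from the Neumann series for the inverse matrix and Cauchy–Schwarz with weight $\tilde w$.

For the potential energy we claim that, on $\mathcal G$,

$$|U(\tau X)-U(X)-tI|\le C_Kt^2R^\gamma,\qquad I=\int v\cdot\nabla\Phi_\ell\,d\mu+\sum_{s<\ell}\int v\cdot(\nabla J_s*\nu)\,d\mu. \tag{31}$$

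For a scale $s<\ell$, expand each pair term in the relative displacement. That displacement is at most $\frac12|x-y|$, and also at most $C_K|t|R^{-d}|x-y|\,\tilde w(x)[(x-y)/R]^{40}$. By Eqs. (10) and (16), the remainder is bounded by

$$C_Kt^2R^{-2d}s^\gamma\sum_j\tilde w(x_j)\int[(x_j-y)/R]^{-10}d\mu(y)\le C_Kt^2s^\gamma.$$

This is summable over $s<\ell$.

The scales $s\ge\ell$ together change the energy by $\sum_j\{\Phi_\ell(x_j+t\Xi_j)-\Phi_\ell(x_j)\}$, plus the self-energy of the change in charge. By Eq. (11), the self-energy is at most $C\ell^{\gamma-2}t^2(\sum_j|\Xi_j|)^2\le C_Kt^2R^\gamma$. By Eq. (17), the Taylor remainder of the sum is at most $C_Kt^2R^{\gamma-d}$. This proves Eq. (31).

Because $\mu(v)=0$, we may replace $\nabla\Phi_\ell$ in $I$ by $E=\nabla\Phi_\ell-\nabla\Phi_\ell(0)$. This field satisfies $|E|\le C_KR^{\gamma-1}[x/R]^{2d+1}$. Inserting $\mu=\rho+\nu$ gives

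$$I=\mu(\sigma)r^\gamma A_r(0)-\rho\,\nu(u)\cdot\!\int\sigma E+\nu(v\cdot E)+\frac12\sum_{s<\ell}\iint\big(v(x)-v(y)\big)\cdot\nabla J_s(x-y)\,d\nu\,d\nu.$$

By Eq. (13), the last sum is at most $Cr^{-d}W$ in magnitude. In the two middle terms, Eq. (12) lets us replace $\nu$ by $\nu_{\ell/8}$. Cauchy–Schwarz then bounds them by

$$C_KR^{\gamma/2-d}W^{1/2}\le r^{-d}W+C_KR^{\gamma-d}.$$

Now $\Upsilon$ has energy at least $E_0\langle F^2\rangle$. Combining this with Eqs. (14), (30) and (31), we find

$$-t\,r^\gamma\langle F^2\mu(\sigma)A_r(0)\rangle\le\mathcal E+C|t|r^{-d}\big(T+\langle F^2W\rangle\big)+\big(C_Kt^2+o(1)|t|\big)R^\gamma\langle F^2\rangle.$$

Give $t$ the sign opposite to $A_r(0)$. Insert Eq. (21), and use $\mu(\sigma)\ge\frac12$ and $R^\gamma\le r^{-d}R^\eta$. This yields

$$|t|\,\Big(2^{-\eta-2}\Lambda-CK^{-\gamma}-C_K|t|-o(1)\Big)\,r^{-d}R^\eta\langle F^2\rangle\le C_K\,\mathcal E.$$

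Choose first $K$ large, then $|t|$ small, and finally $R$ large. The bracket is then at least $2^{-\eta-3}\Lambda$, and Eq. (28) follows.

The fourth step converts the barrier into a probability. Put

$$\Omega=\min\{1,(2-M)_+\},\qquad\Pi=\sum_{s\ge\ell}s^{3d}p_s(\Lambda_s).$$

For $s<L$ and $|n|\le s$, Eq. (16) gives $|\nabla A_s(sn)|^2\le Cs^{2d}$ on $\mathcal G$, where the gradient is taken in configuration space. A union bound therefore shows that

$$P(M>1)+\langle|\nabla\Omega|^2\rangle\le C\Pi.$$

Similarly, $A=\pm A_r(0)$ satisfies $|\nabla A|^2\le C_KR^{d-2}$ on $\mathcal G$. Apply Eq. (28) to $F=\Omega Z$, where

$$Z=\exp\big(\epsilon R^\alpha\min\{(A-\lambda_r)_+,\lambda_r\}\big)-1.$$

The identity $2\alpha+d-2=\gamma$ gives

$$\langle F^2\rangle\le C_K\epsilon^2\big(\langle F^2\rangle+1\big)+C_KZ_{\max}^2\Pi.$$

Fix $\epsilon$ so that $C_K\epsilon^2\le\frac12$. We have $F=Z_{\max}$ wherever $A\ge2\lambda_r$ and $M\le1$. Hence, with $\kappa=\epsilon\Lambda/2$,

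$$p_r\big(\Lambda(R/2r)^\eta\big)\le C_K\big(e^{-\kappa R^\alpha}+\Pi\big),\qquad R/2K\le r\le R/2. \tag{32}$$

The supremum over $z$ is allowed because the choice of origin was arbitrary. For $r\ge L$, Eq. (32) holds trivially.

We can now descend in scale. The induction hypothesis at $R$ is

$$p_s(\Lambda)\le e^{-\kappa s^\alpha}\quad(s\ge R),\qquad p_s(K^\eta)\le e^{-\kappa R^\alpha}\quad(R/K\le s<R). \tag{33}$$

It holds for $R\ge KL$, where all these probabilities vanish. If it holds at $R$, then $\Pi\le C_KR^{3d}e^{-\kappa R^\alpha}$. The right side of Eq. (32) is then at most $e^{-\kappa(R/2)^\alpha}$, provided $R$ exceeds a constant independent of $L$.

For $r=R/2$ the threshold in Eq. (32) is $\Lambda$, and for the smaller $r$ it is at most $K^\eta$. Thus Eq. (33) holds at $R/2$. This proves Eq. (9).

It remains to pass to the density matrix. Since $|G|\le\rho$, we may assume that $|y|$ is large. Take $\Lambda=\min\{1,\psi(0)/4\}$, and choose $s$ with $D_0s\le|y|<2D_0s$, where $D_0$ is a large constant.

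If $|z-x|\le1$, moving one particle from $x$ to $x+y$ lowers $A_s(z)$ by $\psi(0)+O(1/s+1/D_0)$. This exceeds $2\Lambda$. At least one of the two configurations in Eq. (5) therefore has $|A_s(z)|>\Lambda$. Averaging over such $z$ and using Cauchy–Schwarz gives

$$|G(y)|^2\le C\sup_z\big\langle N(z,|y|+1)\,\mathbf 1\{|A_s(z)|>\Lambda\}\big\rangle. \tag{34}$$

On the event in Eq. (34), let $s'\ge s$ be the largest scale for which $|A_{s'}(z+s'n)|>\Lambda$ for some $|n|\le s'$. By Eq. (9), a given value of $s'$ has probability at most $Cs'^de^{-\kappa s'^\alpha}$. Equation (16), centered at $z$ with $K=1$ and $R=2s'$, gives $N(z,|y|+1)\le Cs'^d$. Consequently

$$|G(y)|^2\le C\sum_{s'\ge s}s'^{2d}e^{-\kappa s'^\alpha},$$

and the proof of Eq. (6) is complete.

Let us compare this result with bosonization. Ref. [2] expresses the change of $n_k$ across the Fermi surface as

$$\delta n(q)=\frac2\pi\int_0^\infty dx\,\frac{\sin qx}{x}\,e^{Q(x)},$$

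with $Q$ real and $Q(x)\sim-\beta x^\alpha$. Since $e^{Q(x)}\ge c\,e^{-2\beta x^\alpha}$, we have

$$|\delta n^{(2m+1)}(0)|=\frac2\pi\int_0^\infty dx\,x^{2m}e^{Q(x)}\ge c\,(2\beta)^{-(2m+1)/\alpha}\,\Gamma\Big(\frac{2m+1}{\alpha}\Big). \tag{35}$$

For $\alpha<1$ the Taylor series thus has zero radius of convergence, a classical property of Fourier transforms of stretched exponentials. The analyticity asserted in Ref. [2] does not follow for $2(d-1)<\eta<2d$. What bosonization predicts there is smoothness of Gevrey order exactly $1/\alpha$, and this is the order that Eq. (7) establishes for the true ground state. In $d=2$ our theorem covers this entire interval. In $d=1$ it has $\alpha>1$, so that $n(k)$ is an entire function.

Two extensions come with the proof. First, suppose $\gamma>1$, which includes all our cases except $d=2$ with $\eta\le3$. Then any bounded Lipschitz external potential $V_{\rm ext}$ may be added, whether periodic or disordered. It adds at most $2\|V_{\rm ext}\|_\infty$ to Eq. (27) and $C_K|t|R\|\nabla V_{\rm ext}\|_\infty$ to Eq. (31). Both errors are negligible against $R^\gamma$, and we never used translation invariance of $\Psi$.

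Second, for bosons Eq. (6) excludes a condensate. In the plane this answers the question recorded in Ref. [9] for forces proportional to $r^{-y}$ with $-1<y<1$, and it gives a decay rate.

The theorem has limits. We have not proved a lower bound on $G$, so $\alpha$ is optimal only in the sense that it agrees with bosonization. We have not tracked the dependence of the constants on the coupling. For $\eta\ge d+2$, displacing one particle costs an energy that diverges with $L$, and our second step fails. The marginal case $\eta=2(d-1)$, the range $\eta\le2$ in $d=1$, and the transverse gauge fields discussed in Ref. [2] are also not covered.

In summary, in the range (4) the ground state tolerates a fixed fraction of a unit charge on scale $R$ only with probability $e^{-cR^\alpha}$. This rigidity forces stretched-exponential or faster decay of the density matrix. It leaves the momentum distribution without a singularity at any wave vector, for every density and every strength of the repulsion.

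---

[1] P.-A. Bares and X.-G. Wen, Phys. Rev. B **48**, 8636 (1993).

[2] P. Kopietz, arXiv:cond-mat/9505059.

[3] H.-J. Kwon, A. Houghton, and J. B. Marston, arXiv:cond-mat/9501067.

[4] P. Kopietz, *Bosonization of Interacting Fermions in Arbitrary Dimensions* (Springer, Berlin, 1997), Chap. 6; arXiv:cond-mat/0605402.

[5] L. Bartosch and P. Kopietz, arXiv:cond-mat/9805005.

[6] N. Benedikter, S. Lill, and D. Naidu, arXiv:2511.03654.

[7] L. Pitaevskii and S. Stringari, J. Low Temp. Phys. **85**, 377 (1991).

[8] W. R. Magro and D. M. Ceperley, Phys. Rev. Lett. **73**, 826 (1994).

[9] B. I. Halperin, arXiv:1812.00220.

[10] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, Princeton, 1982).

[11] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).

[12] T. Koma and H. Tasaki, Phys. Rev. Lett. **68**, 3248 (1992).

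[13] A. L. Efros and B. I. Shklovskii, J. Phys. C **8**, L49 (1975).

[14] E. Thoma, arXiv:2210.05902.

[15] T. Leblé and S. Serfaty, Geom. Funct. Anal. **28**, 443 (2018).

[16] S. Armstrong and S. Serfaty, arXiv:1906.09848.

[17] L. Peilen and S. Serfaty, arXiv:2511.18623.
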